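\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\begin{center}
{\large\bf The Poincar\'e inequality along Wasserstein geodesics\\ on Riemannian manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt
\begin{center}
\begin{minipage}{14cm}
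{\bf Abstract:}
Let $(\mu_t)$ be the Wasserstein geodesic joining a $\kappa_0$-strongly log-concave measure to a $\kappa_1$-strongly log-concave measure. In $\R^n$, Han and Zhu proved that its Poincar\'e constant satisfies
$$\sqrt{C_P(\mu_t)}\le \frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}}.$$
We study this inequality on complete Riemannian manifolds. If log-concavity is understood in the sense of Bakry and \'Emery, it holds only in Euclidean space: on every other manifold, $\mu_t$ can have disconnected support. If log-concavity is understood in exponential charts, it holds for smooth optimal maps on every non-negatively cross-curved manifold, including the sphere, and the constant is optimal.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}

Throughout, $(M,g)$ is a complete connected Riemannian manifold without boundary, of dimension $n\ge2$, with distance $d$. The \emph{Poincar\'e constant} $C_P(\mu)$ of a probability measure $\mu$ on $M$ is the least $C\in[0,+\infty]$ such that
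$$\Var_\mu(f)\le C\int|\nabla f|^2d\mu,\qquad f\in C_c^\infty(M).$$
If $\mu$ has compact and disconnected support, then $C_P(\mu)=+\infty$.

A probability measure $e^{-V}dx$ on $\R^n$ is \emph{$\kappa$-strongly log-concave} if $V-\kappa|x|^2/2$ is convex, the value $+\infty$ being allowed. For $\kappa>0$, the Brascamp--Lieb inequality \cite{BL} gives $C_P\le1/\kappa$ for such a measure. Log-concavity, however, is not preserved by optimal transport. In 2016, Santambrogio and Wang \cite{SW} found two convex bodies for which the Wasserstein midpoint of the uniform measures has non-convex support.

Aishwarya and Rotem \cite[Question 1.6]{AR} asked whether the Poincar\'e inequality for odd functions survives along the Wasserstein geodesic $(\mu_t)_{t\in[0,1]}$ between two even strongly log-concave measures. Their aim was an entropic proof of the Gaussian Brunn--Minkowski inequality of Eskenazis and Moschidis \cite{EM}.

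In 2026, Han and Zhu \cite{HZ} answered this question, with no symmetry assumption: if $\mu_i$ is $\kappa_i$-strongly log-concave on $\R^n$, $i=0,1$, then
\begin{equation}\label{HZ}
\sqrt{C_P(\mu_t)}\le \frac{1-t}{\sqrt{\kappa_0}}+\frac{t}{\sqrt{\kappa_1}},\qquad t\in[0,1].
\end{equation}
Gozlan, Malamut and Waldspurger \cite{GMW} then obtained the corresponding sharp transport-entropy inequality. See \cite{HZ2} for further work on the method of \cite{HZ}.

Han and Zhu list the Riemannian version of \eqref{HZ} among their further directions. They point out that a matrix symmetry used in their proof fails on manifolds, and they announce a companion work on this subject, which we have not seen. To our knowledge, it has not been decided whether \eqref{HZ} holds on any curved manifold.

Here we address this problem. On a manifold, strong log-concavity has two natural meanings, which agree in $\R^n$. By a \emph{convex body} we mean a compact set with nonempty interior which contains every minimizing geodesic between two of its points. Let $\kappa>0$.

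\begin{itemize}
\item A probability measure $\mu$ satisfies the \emph{Bakry--\'Emery condition} $\mathrm{BE}(\kappa)$ if $d\mu=e^{-V}1_K\,d\vol$, where $K$ is a convex body, $V$ is smooth near $K$, and $\Ric+\Hess V\ge\kappa g$ on $K$. This is the usual hypothesis under which $C_P(\mu)\le1/\kappa$; see \cite{BE,Vil}.
\item An absolutely continuous $\mu$ is \emph{$\kappa$-strongly log-concave from $y\in M$} if $(\log_y)_\#\mu$ is $\kappa$-strongly log-concave on the Euclidean space $T_yM$. Here $\log_y$ is the inverse of $\exp_y$, defined off the cut locus $\Cut(y)$.
\end{itemize}

We call a pair $(\mu_0,\mu_1)$ \emph{regular} if each $\mu_i$ has a smooth positive density on a compact connected domain $\Omega_i$ with smooth, possibly empty, boundary, and the optimal map is a smooth diffeomorphism $T:\Omega_0\to\Omega_1$ with $T(x)\notin\Cut(x)$ for all $x$. Cross-curvature is recalled in Section 2. We prove the following two theorems.

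\begin{theorem}\label{pos}
Let $M$ be non-negatively cross-curved, and let $(\mu_0,\mu_1)$ be a regular pair. If $\mu_0$ is $\kappa_0$-strongly log-concave from every point of $\Omega_1$, and $\mu_1$ is $\kappa_1$-strongly log-concave from every point of $\Omega_0$, then \eqref{HZ} holds.
\end{theorem}

\begin{theorem}\label{neg}
Suppose that $M$ is not isometric to $\R^n$, and let $\kappa>0$. Then there are convex bodies $K_0,K_1\subset M$, and measures $\mu_0,\mu_1$ on them satisfying $\mathrm{BE}(\kappa)$, such that the support of $\mu_t$ is disconnected for every $t\in(0,1)$. The same conclusion holds when $\mu_0,\mu_1$ are the normalized volume measures of $K_0,K_1$.
\end{theorem}

Round spheres and their products are non-negatively cross-curved, and on them every pair of smooth positive densities is regular. The constant in Theorem \ref{pos} is optimal on every manifold to which the theorem applies. See Sections \ref{small} and \ref{sphere} for details.

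Theorem \ref{neg} shows that, under the Bakry--\'Emery condition, \eqref{HZ} cannot be repaired by a larger constant or by a distortion coefficient. It gives the following characterization.

\begin{corollary}\label{char}
The following statements are equivalent.
\begin{enumerate}
\item $M$ is isometric to $\R^n$.
\item Inequality \eqref{HZ} holds whenever $\mu_i$ satisfies $\mathrm{BE}(\kappa_i)$, $i=0,1$.
\item $C_P(\mu_{1/2})<+\infty$ whenever $\mu_0$ and $\mu_1$ satisfy $\mathrm{BE}(1)$.
\item The support of $\mu_{1/2}$ is connected whenever $\mu_0$ and $\mu_1$ are the normalized volume measures of convex bodies.
\end{enumerate}
\end{corollary}

Discontinuous optimal maps are known to occur for targets which are not convex in exponential charts \cite{MTW}, and on manifolds which violate the Ma--Trudinger--Wang condition \cite{Loe1}. In those examples the densities need not be log-concave. Theorem \ref{neg} applies to uniform and to strongly log-concave densities, on the sphere as well as in hyperbolic space.

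For Theorem \ref{pos}, we use the scheme of Han and Zhu \cite{HZ}: one Poisson equation for the Hessian metric of the transport (see also \cite{Kol}) produces a vector field at each endpoint. We replace the Levi-Civita connection by one which depends on the optimal map. This connection comes from the geometry of Kim and McCann \cite{KM1}, and was studied by Wong and Yang \cite{WY}. It restores the missing symmetry, and the new term in the Bochner formula is a trace of the cross-curvature (Lemma \ref{boch}). For Theorem \ref{neg}, we let two convex bodies collapse onto geodesic segments, chosen so that the rescaled cost becomes cubic. The limit is a one-dimensional problem of the kind solved by Uckelmann \cite{Uck}.

Section 2 contains the background. Both theorems are proved in Section 3. Section 4 examines the bound for concentrated measures and for spheres of large dimension. Section 5 treats smooth densities of full support and states what remains open.

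\vskip 20pt
\section{\bf Preliminaries}

Our general reference is Villani's book \cite{Vil}. Write $c=d^2/2$, and $B(x,r)$ for a closed ball. For $y\notin\Cut(x)$, the function $c$ is smooth near $(x,y)$, its mixed Hessian is invertible, and $\nabla_yc(x,y)=-\log_yx$. If $u,v\in T_oM$ span a plane of sectional curvature $k$, then
\begin{equation}\label{expand}
c(\exp_o su,\exp_o rv)=\frac12|su-rv|^2-\frac k6|u\wedge v|^2s^2r^2+O\big((|s|+|r|)^5\big).
\end{equation}

Let $y\notin\Cut(x)$, $\xi\in T_xM$, $\eta\in T_yM$, and $w=d(\log_y)_x\xi$. The \emph{cross-curvature} \cite{KM1} is, up to a positive factor,
$$\mathfrak S(\xi,\eta)=-\frac{\partial^4}{\partial s^2\partial r^2}\Big|_{s=r=0}c\big(\exp_y(\log_yx+sw),\exp_yr\eta\big).$$
The manifold is \emph{non-negatively cross-curved} if $\mathfrak S\ge0$ for all such $x,y,\xi,\eta$. Round spheres and their products have this property \cite{KM2}. By \eqref{expand}, it implies non-negative sectional curvature, as observed in \cite{Loe1}. The Rauch comparison theorem then gives
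\begin{equation}\label{rauch}
|d(\exp_y)_{\lambda\log_yx}\,w|\le|w|,\qquad w\in T_yM,\quad\lambda\in[0,1],\quad x\notin\Cut(y).
\end{equation}

For a continuous cost on a product of compact spaces, a plan is optimal if and only if its support is cyclically monotone \cite[Theorem 5.10]{Vil}. Let $\mu_0,\mu_1$ be absolutely continuous and compactly supported on $M$. By \cite{McC,CMS}, the optimal plan $\pi$ for $c$ is unique and is induced by a map $T=\exp(\nabla\varphi)$. For almost every $x$, the function $\varphi+c(\cdot,T(x))$ is minimal at $x$, and there is a unique minimizing geodesic $\gamma:[0,1]\to M$ from $x$ to $T(x)$.

Let $\Pi$ be the law of this geodesic when $x$ has law $\mu_0$. By definition, $\mu_t$ is the law of $\gamma(t)$. The set $\mathcal G=\supp\Pi\subset C([0,1],M)$ is compact and consists of minimizing geodesics. It is mapped onto $\supp\mu_t$ by $\gamma\mapsto\gamma(t)$, and onto $\supp\pi$ by $\gamma\mapsto(\gamma(0),\gamma(1))$. The next lemma is the classical non-crossing property.

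\begin{lemma}\label{cross}
If $\mathcal G$ is disconnected, and in particular if $\supp\pi$ is disconnected, then $\supp\mu_t$ is disconnected for every $t\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2\in\mathcal G$ have lengths $L_1,L_2$, and suppose $\gamma_1(t)=\gamma_2(t)$. By monotonicity and the triangle inequality,
$$L_1^2+L_2^2\le d(\gamma_1(0),\gamma_2(1))^2+d(\gamma_2(0),\gamma_1(1))^2\le L_1^2+L_2^2-2t(1-t)(L_1-L_2)^2.$$
So $L_1=L_2$, and $\gamma_1|_{[0,t]}$ followed by $\gamma_2|_{[t,1]}$ is minimizing. This path has no corner, hence $\gamma_1=\gamma_2$. Thus $\gamma\mapsto\gamma(t)$ is a homeomorphism from $\mathcal G$ onto $\supp\mu_t$.
\end{proof}

The following regularity results are used only in Section 4.

\begin{theorem}[\cite{Loe2,FKM,TW}]\label{reg}
Let $\mu_i$ have a smooth positive density on a compact connected smooth domain $\Omega_i$, $i=0,1$. The pair is regular in each of the following cases.
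\begin{enumerate}
\item $\Omega_0=\Omega_1=M$ is a round sphere or a product of round spheres.
\item $M$ is non-negatively cross-curved, $\Omega_0\cup\Omega_1$ lies in a sufficiently small ball, and $\log_y\Omega_0$ and $\log_x\Omega_1$ are uniformly convex for all $x\in\Omega_0$, $y\in\Omega_1$.
\end{enumerate}
\end{theorem}

\vskip 20pt
\section{\bf Proof of the main results}

\subsection{The inequality}
\

In this subsection the hypotheses of Theorem \ref{pos} are in force. Put $b=-c$. In local coordinates, indices before a comma denote derivatives of $b$ in $x$, and indices after it denote derivatives in $y$. They are evaluated at $(x,T(x))$ unless stated otherwise. Repeated indices are summed, and $T^k_j=\partial_jT^k$.

Since $\nabla\varphi(x)=\log_xT(x)$, the potential $\varphi$ is smooth on $\Omega_0$ and $\varphi_i=b_i$. Differentiating this identity, we may define a tensor $H$ by
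\begin{equation}\label{H}
H_{ij}=\varphi_{ij}-b_{ij}=b_{i,k}T^k_j.
\end{equation}
The first expression is symmetric and positive semi-definite, because $\varphi+c(\cdot,T(x))$ is minimal at $x$. The second is invertible. Hence $H$ is a Riemannian metric on $\Omega_0$.

Each chart $\log_y$ carries a flat connection. Let $D$ be the connection on $\Omega_0$ which agrees at each point $x$ with the flat connection of the chart $\log_{T(x)}$. Its Christoffel symbols are determined by
\begin{equation}\label{Gamma}
\Gamma^m_{ij}\,b_{m,k}=b_{ij,k}.
\end{equation}
For a vector field $X$ on $\Omega_0$, let $\dv X$ be its divergence with respect to $\mu_0$, and put
$$|X|_0(x)=|d(\log_{T(x)})_xX(x)|.$$

We begin with a pointwise Bochner inequality.

\begin{lemma}\label{boch}
If $u\in C^\infty(\Omega_0)$ and $X=H^{-1}du$, then
$$\dv(D_XX)-X(\dv X)\ge\kappa_0|X|_0^2.$$
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega_0$, put $y_0=T(x_0)$, and choose an orthonormal basis of $T_{y_0}M$. We use the components of $\log_{y_0}$ as coordinates both near $x_0$ and near $y_0$. Then $b_{,k}(x,y_0)=x^k$ for all $x$ near $x_0$, so
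$$b_{i,k}(x,y_0)=\delta_{ik},\qquad b_{ij,k}(x,y_0)=0,\qquad b_{ijl,k}(x,y_0)=0.$$
By \eqref{H} and \eqref{Gamma}, at the point $x_0$ we have
\begin{equation}\label{point}
T^i_j=H_{ij},\qquad\Gamma^m_{ij}=0,\qquad\partial_l\Gamma^m_{ij}=b_{ij,mk}H_{kl},\qquad\partial_lH_{ij}=\varphi_{ijl}-b_{ijl}.
\end{equation}

In these coordinates $d\mu_0=e^{-U}dx$, where $(U_{ij})\ge\kappa_0I$ by hypothesis, and $\dv Z=\partial_mZ^m-U_mZ^m$. Since $(D_XX)^m=X^i\partial_iX^m+\Gamma^m_{ij}X^iX^j$, at $x_0$ we obtain
$$
\begin{aligned}
\dv(D_XX)&=\partial_mX^i\,\partial_iX^m+X^i\partial_i\partial_mX^m+(\partial_m\Gamma^m_{ij})X^iX^j-U_mX^i\partial_iX^m,\\
X(\dv X)&=X^i\partial_i\partial_mX^m-U_{im}X^iX^m-U_mX^i\partial_iX^m.
\end{aligned}
$$
Let $P$ be the matrix with entries $P_{jl}=\partial_lX^j$. Subtracting and using \eqref{point},
\begin{equation}\label{three}
\dv(D_XX)-X(\dv X)=\tr(P^2)+b_{ij,mk}H_{km}X^iX^j+U_{ij}X^iX^j.
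\end{equation}

Differentiating $H_{ij}X^j=u_i$ gives
$$(HP)_{il}=u_{il}-(\varphi_{ijl}-b_{ijl})X^j,$$
which is symmetric in $i$ and $l$. So $P$ is similar to the symmetric matrix $H^{-1/2}(HP)H^{-1/2}$, and $\tr(P^2)\ge0$.

Write $H=\sum_a\eta_a\eta_a^T$, and regard the $\eta_a$ as vectors in $T_{y_0}M$. In our coordinates, the curves in the definition of $\mathfrak S$ are straight lines. Hence the second term of \eqref{three} equals $\sum_a\mathfrak S(X,\eta_a)\ge0$.

The third term is at least $\kappa_0\sum_i(X^i)^2=\kappa_0|X|_0^2$.
\end{proof}

\begin{lemma}\label{int}
If $u\in C^\infty(\Omega_0)$ and $X=H^{-1}du$ is tangent to $\partial\Omega_0$, then
$$\kappa_0\int|X|_0^2\,d\mu_0\le\int(\dv X)^2d\mu_0.$$
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega_0$, and let $\rho$ be a local defining function with $\rho<0$ inside $\Omega_0$. As $X\rho$ vanishes on the boundary and $X$ is tangent to it, $X(X\rho)(x_0)=0$. In the coordinates of the previous proof, this reads
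$$\rho_{ij}X^iX^j+d\rho(D_XX)=0.$$
The support of a log-concave measure is convex, so $\Omega_0$ is convex near $x_0$ in these coordinates. Thus $\rho_{ij}X^iX^j\ge0$, and $d\rho(D_XX)\le0$.

By the divergence theorem, $\int\dv(D_XX)\,d\mu_0\le0$. Since $X$ is tangent to the boundary, we also have $-\int X(\dv X)\,d\mu_0=\int(\dv X)^2d\mu_0$. It remains to integrate Lemma \ref{boch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
For $y\notin\Cut(x)$, let
$$F_t(x,y)=\exp_y((1-t)\log_yx)=\exp_x(t\log_xy),$$
and put $G(x)=F_t(x,T(x))$. Then $\mu_t=G_\#\mu_0$. Fix $f\in C_c^\infty(M)$, and let $h=f\circ G-\int f\,d\mu_t$, so that $\Var_{\mu_t}(f)=\|h\|^2$. All norms below are in $L^2(\mu_0)$.

\textbf{Step 1.} Construct a vector field at the source.

The function $h$ is smooth with mean zero, and $\Omega_0$ is compact and connected. So the Neumann problem for the weighted Laplacian of $(\Omega_0,H,\mu_0)$ has a smooth solution $u$. That is, $X=H^{-1}du$ is tangent to $\partial\Omega_0$ and $-\dv X=h$. By Lemma \ref{int},
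\begin{equation}\label{X}
\big\|\,|X|_0\big\|\le\kappa_0^{-1/2}\|h\|.
\end{equation}

\textbf{Step 2.} Transfer it to the target.

The pair $(\mu_1,\mu_0)$ is regular, with optimal map $T^{-1}$. By \eqref{H}, its metric is $H^*_{kl}=b_{i,k}(T^{-1})^i_l$. Hence
$$H^*_{kl}T^k_iT^l_j=b_{j,k}T^k_i=H_{ij},$$
so $T:(\Omega_0,H,\mu_0)\to(\Omega_1,H^*,\mu_1)$ is a measure-preserving isometry. Therefore $Y=T_*X$ is the $H^*$-gradient of $u\circ T^{-1}$. It is tangent to $\partial\Omega_1$, and its divergence with respect to $\mu_1$ is $-h\circ T^{-1}$. Put $|Y|_1(x)=|d(\log_x)_{T(x)}Y(T(x))|$. Lemma \ref{int}, applied to $(\mu_1,\mu_0)$, gives
\begin{equation}\label{Y}
\big\|\,|Y|_1\big\|\le\kappa_1^{-1/2}\|h\|.
\end{equation}

\textbf{Step 3.} Interpolate the two fields.

We have $dG(X)=\partial_xF_t(X)+\partial_yF_t(Y)$. Use the first formula for $F_t$ in the first term, and the second formula in the second term. By \eqref{rauch},
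$$|dG(X)|\le(1-t)|X|_0+t|Y|_1.$$
Integrating by parts and using \eqref{X} and \eqref{Y},
$$\|h\|^2=\int Xh\,d\mu_0=\int df\big(dG(X)\big)\,d\mu_0\le\Big(\int|\nabla f|^2d\mu_t\Big)^{1/2}\Big(\frac{1-t}{\sqrt{\kappa_0}}+\frac t{\sqrt{\kappa_1}}\Big)\|h\|.$$
This is \eqref{HZ}.
\end{proof}

\subsection{The counterexamples}
\

We need three lemmas. The first finds two geodesics along which the cost is cubic to leading order, up to functions of one variable.

\begin{lemma}\label{geod}
If $M$ is not flat, then there are nonconstant geodesics $\alpha,\beta$ such that $f(s,r)=c(\alpha(s),\beta(r))$ is smooth near the origin and
\begin{equation}\label{cubic}
f(s,r)=p(s)+q(r)-(s+r)^3+O\big((|s|+|r|)^4\big)
\end{equation}
for some smooth functions $p,q$.
\end{lemma}

\begin{proof}
Choose orthonormal vectors $u,v\in T_oM$ spanning a plane of curvature $k\neq0$. For $|\theta|\le1/2$, let $v_\theta=\theta u+\sqrt{1-\theta^2}\,v$ and $E(s,r)=c(\exp_osu,\exp_orv_\theta)$. This is a smooth function of $(s,r,\theta)$ for small $s,r$. By \eqref{expand}, at $s=r=\delta$ we have, uniformly in $\theta$,
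$$E_{sr}=-\theta+O(\delta^2),\qquad E_{ssr}=-\tfrac{2k}3(1-\theta^2)\delta+O(\delta^2),\qquad E_{srr}=-\tfrac{2k}3(1-\theta^2)\delta+O(\delta^2).$$
Fix a small $\delta>0$. By the intermediate value theorem, we can choose $\theta$ so that $E_{sr}=0$ at $(\delta,\delta)$. The values $A=E_{ssr}$ and $B=E_{srr}$ at this point are nonzero.

Define real numbers $a_0,a_1$ by $a_0^3=-6B/A^2$ and $a_1=a_0A/B$, and let
$$\alpha(s)=\exp_o\big((\delta+a_0s)u\big),\qquad\beta(r)=\exp_o\big((\delta+a_1r)v_\theta\big).$$
At the origin, $f_{sr}=0$ and $f_{ssr}=f_{srr}=-6$. Therefore
$$f(s,r)-f(s,0)-f(0,r)+f(0,0)=-3s^2r-3sr^2+O\big((|s|+|r|)^4\big),$$
which gives \eqref{cubic}.
\end{proof}

A thin tube around a geodesic need not be convex. The second lemma provides a convex substitute.

\begin{lemma}\label{thin}
Let $\alpha$ be a nonconstant geodesic, and let $V$ be smooth near $x=\alpha(0)$. For small $\eps>0$ there are a convex body $K^\eps$, independent of $V$, and a continuous function $\sigma^\eps:K^\eps\to\R$ with the following properties.
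\begin{enumerate}
\item On $K^\eps$ we have $d\big(\cdot,\alpha(\eps\sigma^\eps)\big)\le\eps^4$ and $|\sigma^\eps|\le1+o(1)$.
\item Under the normalized measure $e^{-V}1_{K^\eps}\,d\vol$, the law of $\sigma^\eps$ converges weakly to the uniform distribution on $[-1,1]$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be the speed of $\alpha$, and let $(s,z)\in\R\times\R^{n-1}$ be Fermi coordinates along $\alpha$ near $x$. Thus $|z|$ is the distance from the point $(s,z)$ to $\alpha(s)$. The Christoffel symbols of $g$ vanish on $\{z=0\}$, so they are $O(|z|)$. Along every unit speed geodesic near $x$, it follows that
$$(|z|^2)''=2|z'|^2+2\langle z,z''\rangle\ge-C|z|^2.$$
Moreover, $\Hess d(x,\cdot)^2\ge g$ near $x$. Define
$$\Phi=\eps^{-8}|z|^2+\eps^{-1}d(x,\cdot)^2,\qquad K^\eps=B(x,\ell\eps)\cap\{\Phi\le1\},\qquad\sigma^\eps=s/\eps.$$
The set $K^\eps$ is compact, and $x$ is an interior point.

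A minimizing geodesic between two points of $K^\eps$ stays in $B(x,\ell\eps)$ and has length $L\le2\ell\eps$. Along it, $\Phi''\ge-C\Phi+\eps^{-1}$. If $m$ is the maximum of $\Phi$ on this geodesic, then $\Phi''\ge-Cm$, so $m\le1+CmL^2/8$. For small $\eps$ this gives $m\le2$, and then $\Phi''\ge\eps^{-1}-2C>0$. Hence $m\le1$, and $K^\eps$ is convex.

We have $\big|d(x,\cdot)-\ell|s|\big|\le|z|$, and $\eps^{-1}d(x,\cdot)^2=O(\eps)$ on $B(x,\ell\eps)$. So in the variables $(\sigma,\zeta)=(s/\eps,z/\eps^4)$,
$$\{|\sigma|\le1-o(1),\ |\zeta|\le1-o(1)\}\subset K^\eps\subset\{|\sigma|\le1+o(1),\ |\zeta|\le1\}.$$
The density of $e^{-V}d\vol$ in Fermi coordinates is continuous and positive. Both assertions follow.
\end{proof}

The third lemma solves the limit problem. Let $Z=Z_1\cup Z_2$, where
$$Z_1=\{(s,-\tfrac12-s):-1\le s\le\tfrac12\},\qquad Z_2=\{(s,s):\tfrac12\le s\le1\}.$$

\begin{lemma}\label{limit}
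Let $\Lambda\subset[-1,1]^2$ be compact and cyclically monotone for the cost $-(s+r)^3$. Suppose that $\Lambda$ carries a probability measure whose two marginals are uniform on $[-1,1]$. Then $Z\subset\Lambda$, and $\Lambda$ does not meet the line $s+r=0$.
\end{lemma}

\begin{proof}
Let $\psi(s)=\max\{4s^3,\frac34s+\frac18\}$. Since
$$4s^3-\tfrac34s-\tfrac18=(s-\tfrac12)(2s+\tfrac12)^2,$$
we have $\psi(s)=\frac34s+\frac18$ exactly when $s\le\frac12$. Put $S=s+r$. Then
$$
\begin{aligned}
\psi(s)+\psi(r)&\ge\tfrac34S+\tfrac14=S^3+(1-S)(S+\tfrac12)^2&&\text{if }S\le1,\\
\psi(s)+\psi(r)&\ge4s^3+4r^3=S^3+3S(s-r)^2&&\text{if }S>1.
\end{aligned}
$$
So $\psi(s)+\psi(r)\ge(s+r)^3$ on $[-1,1]^2$, with equality exactly on $Z$.

Apart from the value $s=\frac12$, the set $Z$ is the graph of a map which preserves the uniform distribution. Hence there is exactly one optimal plan with uniform marginals, and its support is $Z$. The measure carried by $\Lambda$ is optimal by cyclical monotonicity. Thus $Z\subset\Lambda$.

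For $(s,r),(s',r')\in\Lambda$, monotonicity gives
\begin{equation}\label{mono}
0\le(s+r)^3+(s'+r')^3-(s+r')^3-(s'+r)^3=3(s-s')(r-r')(s+r+s'+r').
\end{equation}
Suppose that $r=-s$. If $|s|<1$, choose $(s',r')\in Z_1$ with $0<s-s'<\frac12$. Then $r-r'=\frac12-(s-s')>0$ and $s+r+s'+r'=-\frac12$, contradicting \eqref{mono}. If $|s|=1$, choose $(s',r')=(\frac12,\frac12)$. The right side of \eqref{mono} is then $-\frac94$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Near any point $x$, the potential $V=N\,d(x,\cdot)^2$ satisfies $\Ric+\Hess V\ge\kappa g$ once $N$ is large. We take convex bodies $K_0,K_1$ near two points $x,y$, and equip them either with such potentials or with $V=0$. The argument is the same for both choices.

\textbf{Step 1.} Construct the bodies when $M$ is not flat.

Take $\alpha,\beta$ from Lemma \ref{geod}, with $x=\alpha(0)$ and $y=\beta(0)$, and fix the two potentials. Lemma \ref{thin} gives convex bodies $K_0^\eps,K_1^\eps$ and functions $\sigma^\eps,\tau^\eps$ on them. Let $\pi^\eps$ be the optimal plan between the two normalized measures.

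Since $c$ is locally Lipschitz, \eqref{cubic} and Lemma \ref{thin}(1) show that, uniformly on $K_0^\eps\times K_1^\eps$,
\begin{equation}\label{rescale}
c=p(\eps\sigma^\eps)+q(\eps\tau^\eps)-\eps^3(\sigma^\eps+\tau^\eps)^3+O(\eps^4).
\end{equation}

\textbf{Step 2.} Pass to the limit.

Suppose that $\supp\pi^\eps$ is connected along a sequence $\eps\to0$. Let $\Lambda^\eps$ be the image of $\supp\pi^\eps$ under the continuous map $(\sigma^\eps,\tau^\eps)$. Along a subsequence, $\Lambda^\eps$ converges in the Hausdorff metric to a compact connected set $\Lambda\subset[-1,1]^2$. Along a further subsequence, the law of $(\sigma^\eps,\tau^\eps)$ under $\pi^\eps$ converges weakly to a measure carried by $\Lambda$. By Lemma \ref{thin}(2), this measure has uniform marginals.

Apply $c$-cyclical monotonicity to $m$ points of $\supp\pi^\eps$. The terms $p$ and $q$ in \eqref{rescale} cancel. Dividing by $\eps^3$, we obtain
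$$\sum_{i=1}^m(s_i+r_i)^3\ge\sum_{i=1}^m(s_i+r_{i+1})^3-O(m\eps),\qquad(s_i,r_i)\in\Lambda^\eps,\quad r_{m+1}=r_1.$$
Hence $\Lambda$ is cyclically monotone for $-(s+r)^3$. By Lemma \ref{limit}, the function $s+r$ takes both signs on $\Lambda$ and does not vanish there. This contradicts the connectedness of $\Lambda$.

So $\supp\pi^\eps$ is disconnected for all small $\eps$, and Lemma \ref{cross} applies.

\textbf{Step 3.} Treat the flat case.

Suppose that $M$ is flat and not isometric to $\R^n$, and fix $x\in M$. Then $\exp_x$ is a covering map which is not injective, so $x$ has a cut point $y$. As there are no conjugate points, $x$ and $y$ are joined by finitely many minimizing geodesics $\gamma_1,\ldots,\gamma_m$, with $m\ge2$.

Choose disjoint open neighborhoods $\mathcal U_j$ of $\gamma_j$ in $C([0,1],M)$. By compactness, for small $r>0$ every minimizing geodesic from $B(x,r)$ to $B(y,r)$ lies in $\bigcup_j\mathcal U_j$. Fix such an $r$, small enough for the balls to be convex.

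For small $\delta>0$, the point $y_j=\gamma_j(1-\delta)$ is interior to $B(y,r)$. It is joined to $x$ by a unique minimizing geodesic, which lies in $\mathcal U_j$. By compactness again, there is $\eps\in(0,r)$ such that $B(y_j,\eps)\subset B(y,r)$ and all minimizing geodesics from $B(x,\eps)$ to $B(y_j,\eps)$ lie in $\mathcal U_j$, for every $j$.

Take $K_0=B(x,\eps)$ and $K_1=B(y,r)$. Then $\mathcal G\subset\bigcup_j\mathcal U_j$, and $\Pi(\mathcal U_j)\ge\mu_1(B(y_j,\eps))>0$ for every $j$. Hence $\mathcal G$ is disconnected, and Lemma \ref{cross} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{char}]
The implication (1)$\Rightarrow$(2) is \cite[Theorem 1.1]{HZ}, and (2)$\Rightarrow$(3) is clear. In $\R^n$, the optimal map between the uniform measures of two convex bodies is continuous in the interior of the source \cite{Caf}. So $\supp\mu_{1/2}$ is the closure of a connected set, which proves (1)$\Rightarrow$(4). By Theorem \ref{neg}, each of (3) and (4) implies (1).
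\end{proof}

\begin{remark}
In the non-flat case, $\supp\pi^\eps$ is disconnected, while the interior of $K_0^\eps$ is connected and dense in $K_0^\eps$. So on every non-flat manifold there are two convex bodies whose uniform measures have an optimal map with no continuous version in the interior of the source.
\end{remark}

\vskip 20pt
\section{\bf Asymptotic behavior of the bound}

\subsection{Concentrated measures}\label{small}
\

We show that the constant in Theorem \ref{pos} cannot be lowered on any non-negatively cross-curved manifold. Fix $o\in M$, $t\in[0,1]$ and $k_0,k_1,R>0$. Let $W$ be a standard Gaussian vector in $T_oM$, conditioned on $|W|\le R$, and let $\mu_i^\eps$ be the law of $\exp_o(\eps W/\sqrt{k_i})$.

In the coordinates $v\mapsto\exp_o(\eps v)$, the metric $\eps^{-2}g$ converges smoothly on compact sets to the Euclidean metric. The rescaled exponential charts converge smoothly to Euclidean ones, uniformly with respect to the base point in a compact set. Hence each support is uniformly convex in the charts based on the other support. From every point of the other support, $\mu_i^\eps$ is $\kappa_i^\eps$-strongly log-concave, with
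$$\kappa_i^\eps=(k_i-o(1))\eps^{-2}.$$
For small $\eps$, the pair is regular by Theorem \ref{reg}(2).

The rescaled optimal plans converge to the Euclidean optimal plan, which is induced by a dilation. So the rescaled measure $\mu_t^\eps$ converges weakly to the law of $\big((1-t)/\sqrt{k_0}+t/\sqrt{k_1}\big)W$. Testing the Poincar\'e inequality on the first coordinate, we obtain
$$\liminf_{\eps\to0}\ C_P(\mu_t^\eps)\Big(\frac{1-t}{\sqrt{\kappa_0^\eps}}+\frac t{\sqrt{\kappa_1^\eps}}\Big)^{-2}\ge\Var(W_1).$$
The right side tends to $1$ as $R\to+\infty$.

\subsection{Spheres of large dimension}\label{sphere}
\

On the unit sphere $\mathbb S^n$, the hypothesis of Theorem \ref{pos} can be checked directly, and no assumption on the optimal map is needed.

\begin{corollary}\label{sph}
Let $d\mu_i=e^{-V_i}d\vol$ be probability measures on $\mathbb S^n$, where $V_i$ is smooth, $\Hess V_i\ge-a_ig$ and $|\nabla V_i|\le l_i$, with $a_i,l_i\ge0$. If
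$$\kappa_i=\frac{n-1}3-a_i-l_i>0,\qquad i=0,1,$$
then \eqref{HZ} holds.
\end{corollary}

\begin{proof}
The pair is regular by Theorem \ref{reg}(1). For $y\in\mathbb S^n$, the measure $(\log_y)_\#\mu_i$ lives on the ball $\{|v|<\pi\}$, where it has the potential
$$V_i(\exp_yv)-(n-1)\log\frac{\sin|v|}{|v|}=V_i(\exp_yv)-(n-1)\sum_{j=1}^{+\infty}\log\Big(1-\frac{|v|^2}{j^2\pi^2}\Big).$$
The Hessian of $-\log(1-|v|^2/(j^2\pi^2))$ is at least $\frac2{j^2\pi^2}I$, and these numbers sum to $\frac13$.

For the first term, write $\exp_yv=e^{A(v)}y$ in $\R^{n+1}$, where $A(v)=vy^T-yv^T$ is skew-symmetric with operator norm $|v|$. By Duhamel's formula, the curve $\omega(s)=\exp_y(v+sw)$ satisfies $|\omega'|\le|w|$ and $|\omega''|\le|w|^2$ in $\R^{n+1}$. Therefore
$$(V_i\circ\omega)''=\Hess V_i(\omega',\omega')+\langle\nabla V_i,\omega''\rangle\ge-(a_i+l_i)|w|^2.$$
So $\mu_i$ is $\kappa_i$-strongly log-concave from every point, and Theorem \ref{pos} applies.
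\end{proof}

For example, if $a_i+l_i\le(n-1)/6$, then $C_P(\mu_t)\le6/(n-1)$ for all $t$, although the densities may oscillate by a factor exponential in $n$. The uniform measure has $C_P=1/n$, so this bound has the correct order as $n\to+\infty$.

\vskip 20pt
\section{\bf Concluding remarks}

\subsection{Smooth densities of full support}
\

The measures in Theorem \ref{neg} have compact support. In non-positive curvature, the failure of \eqref{HZ} persists for smooth positive densities.

\begin{corollary}
Let $M$ be a non-flat Cartan--Hadamard manifold with Ricci curvature bounded below, for instance hyperbolic space. Let $\kappa>0$ and $t\in(0,1)$. Then $C_P(\mu_t)$ is unbounded over the pairs $d\mu_i=e^{-V_i}d\vol$ with $V_i\in C^\infty(M)$ and $\Ric+\Hess V_i\ge\kappa g$ on $M$.
\end{corollary}

\begin{proof}
On such a manifold, the squared distance to a complete geodesic is smooth and convex, and $\Hess d(x,\cdot)^2\ge2g$. So the function $\Phi$ in Lemma \ref{thin} is defined, smooth and convex on all of $M$. Choose $N$ with $\Ric+2Ng\ge\kappa g$, and fix $\eps$ for which the pair $(\mu_0,\mu_1)$ in Steps 1 and 2 above has a disconnected interpolant.

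Let $\chi$ be a smooth convex non-decreasing function which vanishes exactly on $(-\infty,0]$. Let $\mu_0^j$ be the probability measure whose potential is, up to an additive constant,
$$N\,d(x,\cdot)^2+j\chi(\Phi-1)+j\chi\big(d(x,\cdot)^2-\ell^2\eps^2\big),$$
and define $\mu_1^j$ in the same way. These measures satisfy the curvature bound. Since volume grows at most exponentially, dominated convergence gives $\mu_i^j\to\mu_i$ in the Wasserstein distance. By the stability of optimal plans \cite[Theorem 5.20]{Vil}, $\mu_t^j\to\mu_t$ weakly.

Choose $f\in C_c^\infty(M)$ which is locally constant near $\supp\mu_t$ and not constant on it. Then $\int|\nabla f|^2d\mu_t^j\to0$, while $\Var_{\mu_t^j}(f)\to\Var_{\mu_t}(f)>0$. Hence $C_P(\mu_t^j)\to+\infty$.
\end{proof}

\subsection{The hypotheses of Theorem \ref{pos}}
\

Theorem \ref{neg} is unconditional, and it settles the Bakry--\'Emery form of the problem on every complete manifold. Theorem \ref{pos} assumes that the optimal map is smooth. This is automatic in the cases of Theorem \ref{reg}, but we have not removed the assumption in general. We also do not know whether non-negative cross-curvature is necessary for its conclusion.

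\begin{thebibliography}{99}

\bibitem{AR} G. Aishwarya and L. Rotem, \emph{New Brunn--Minkowski and functional inequalities via convexity of entropy}, arXiv:2311.05446.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Caf} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. 146 (2001), 219--257.

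\bibitem{EM} A. Eskenazis and G. Moschidis, \emph{The dimensional Brunn--Minkowski inequality in Gauss space}, J. Funct. Anal. 280 (2021), 108914.

\bibitem{FKM} A. Figalli, Y.-H. Kim and R. J. McCann, \emph{Regularity of optimal transport maps on multiple products of spheres}, J. Eur. Math. Soc. 15 (2013), 1131--1166.

\bibitem{GMW} N. Gozlan, H. Malamut and I. Waldspurger, \emph{Functional inequalities along Wasserstein geodesics}, arXiv:2609.39252.

\bibitem{HZ} B.-X. Han and Z.-N. Zhu, \emph{Sharp Poincar\'e interpolation along Wasserstein geodesics}, arXiv:2607.10769.

\bibitem{HZ2} B.-X. Han and Z.-N. Zhu, \emph{The coupled Bochner method in optimal transport}, arXiv:2611.40681.

\bibitem{KM1} Y.-H. Kim and R. J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010), 1009--1040.

\bibitem{KM2} Y.-H. Kim and R. J. McCann, \emph{Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)}, J. Reine Angew. Math. 664 (2012), 1--27.

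\bibitem{Kol} A. V. Kolesnikov, \emph{Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures}, Discrete Contin. Dyn. Syst. 34 (2014), 1511--1532.

\bibitem{Loe1} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009), 241--283.

\bibitem{Loe2} G. Loeper, \emph{Regularity of optimal maps on the sphere: the quadratic cost and the reflector antenna}, Arch. Ration. Mech. Anal. 199 (2011), 269--289.

\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.

\bibitem{McC} R. J. McCann, \emph{Polar factorization of maps on Riemannian manifolds}, Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem{SW} F. Santambrogio and X.-J. Wang, \emph{Convexity of the support of the displacement interpolation: counterexamples}, Appl. Math. Lett. 58 (2016), 152--158.

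\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{On the second boundary value problem for Monge--Amp\`ere type equations and optimal transportation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 143--174.

\bibitem{Uck} L. Uckelmann, \emph{Optimal couplings between one-dimensional distributions}, in: Distributions with Given Marginals and Moment Problems, Kluwer, 1997, 275--281.

\bibitem{Vil} C. Villani, \emph{Optimal Transport: Old and New}, Springer, Berlin, 2009.

\bibitem{WY} T.-K. L. Wong and J. Yang, \emph{Pseudo-Riemannian geometry encodes information geometry in optimal transport}, Inf. Geom. 5 (2022), 131--159.

\end{thebibliography}

\end{document}
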